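# Spectral multiplicities of Heisenberg odometers via Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the odometer action of the real Heisenberg group determined by a decreasing sequence of lattices. Danilenko and Lemańczyk decomposed its Koopman representation into irreducibles. A short proof of their theorem is given: all the multiplicities, finite or infinite, are found by computing one Hilbert–Schmidt norm in two ways. Short proofs that these odometers are neither isospectral nor spectrally determined are also obtained. Spectral determinacy is shown to fail for every non-degenerate odometer.

## 0. Introduction

Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be lattices in the Heisenberg group $G=H_3(\mathbb R)$. The associated *odometer* is the action $T$ of $G$ by left translations on $X=\varprojlim G/\Gamma_j$, equipped with its invariant probability measure $\mu$. Its Koopman representation is given by
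$$U_T(g)F:=F\circ T_g^{-1},\qquad F\in L^2(X,\mu).$$
Motivated by von Neumann's theory of pure point spectrum, A. Danilenko and M. Lemańczyk [DL] considered the following questions.

- (Q1) *Spectrum:* how does $U_T$ split into irreducibles?
- (Q2) *Isospectrality:* does $U_T$ determine $T$ among the odometers?
- (Q3) *Spectral determinacy:* must an action with Koopman representation equivalent to $U_T$ be an odometer?

Their central result is the answer to (Q1), given in [DL, Theorem 5.2] (see also [KL, Theorem 12]). Its substance is that each Schrödinger representation $\pi_\gamma$ occurring in $U_T$ has multiplicity
$$|\gamma|\lim_{j\to\infty}A_j,\tag{0-1}$$
where $A_j$ is the covolume of the projection of $\Gamma_j$ to $\mathbb R^2$.

The proof in [DL] classifies the lattices up to automorphism, applies the orbit method and the Howe–Richardson formula [Ho], [Ri] to each $G/\Gamma_j$, and follows the multiplicities along the sequence. The middle step has more elementary replacements. One is the Weil–Brezin transform [Br], [Fo2], [BF]. Another is the count of theta functions, as in the recent paper [ST]. Both begin with a lattice in normal form, build explicit series, and check that these exhaust the isotypic component.

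We prove (0-1) directly on $X$ (Theorem 2.1). The isotypic component has an obvious orthonormal basis: the eigenfunctions of $T$ multiplied by one function of modulus 1. We integrate $U_T$ over a small square and evaluate the Hilbert–Schmidt norm of the result, once in this basis and once in the Schrödinger model. No normal forms, coadjoint orbits, intertwining operators or theta series are needed, and the finite and infinite cases are treated together. Apart from basic Fourier analysis, the only result used is the Stone–von Neumann theorem, which says nothing about the value of the multiplicity.

The idea has well-known antecedents. Computing a trace in two ways is the principle of Selberg's formula, and D. DeGeorge and N. Wallach [DW] used test functions of small support to estimate multiplicities in towers of lattices. A related use of Parseval's identity appears in Janssen's proof of the density theorem for Gabor systems (see [RV]). For a single nilmanifold, the interpretation of the multiplicity as a normalized formal degree is due to C. Moore and J. Wolf [MW]. We use none of these results.

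The computation is unaffected when $T$ is twisted by a central cocycle. This leads to a negative answer to (Q3) for *every* non-degenerate odometer (Theorem 4.1). In [DL], equality of maximal spectral types is obtained in that generality, while unitary equivalence is obtained for a special family, by means of orbit theory.

Section 1 fixes notation and Section 2 proves the main theorem. The later sections are applications: Section 3 concerns (Q2) and Section 4 concerns (Q3). Section 5 contains two remarks. The results of [DL] on self-joinings are not treated here.

## 1. Preliminaries on $H_3(\mathbb R)$ and its odometers

Put $e(t):=e^{2\pi it}$. In terms of $3\times3$ matrix units, let $a(t):=I+tE_{12}$, $b(t):=I+tE_{23}$ and $c(t):=I+tE_{13}$. For $v\in\mathbb R^2$, let $\sigma(v):=b(v_2)a(v_1)$. Each $g\in G$ has a unique expression $g=c(t)\sigma(v)$, and $dv\,dt$ is a two-sided Haar measure. The map $p(g):=v$ is a homomorphism whose kernel is the center $c(\mathbb R)$. With $\omega(u,v):=u_1v_2-u_2v_1$, we have
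$$gh=c\big(\omega(p(g),p(h))\big)\,hg.\tag{1-1}$$

For $s\in\mathbb R^2$, let $\pi_s$ be the character $g\mapsto e(\langle s,p(g)\rangle)$. For a real $\gamma\ne0$, the irreducible *Schrödinger representation* $\pi_\gamma$ acts in $L^2(\mathbb R)$ by
$$\big(\pi_\gamma(c(t)\sigma(v))\phi\big)(u)=e(\gamma(t+v_2u))\,\phi(u+v_1).$$

**Stone–von Neumann theorem** [Fo1, Theorem 1.50]. *Let $V$ be a continuous unitary representation of $G$ in a separable Hilbert space such that $V(c(t))=e(\gamma t)I$ for all $t$, where $\gamma\neq0$. Then $V$ is a finite or countable direct sum of copies of $\pi_\gamma$.*

The next two lemmas are standard.

**Lemma 1.1.** *Let $\Gamma$ be a lattice in $G$. Then $\Gamma\cap c(\mathbb R)=c(\xi\mathbb Z)$ for some $\xi>0$, the group $\Lambda:=p(\Gamma)$ is a lattice in $\mathbb R^2$, and $\omega(\Lambda,\Lambda)\subset\xi\mathbb Z$. The covolume of $\Lambda$ is $k_\Gamma\xi$, where $k_\Gamma$ is the index of $[\Gamma,\Gamma]$ in $c(\xi\mathbb Z)$.*

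*Proof.* If a linear functional $\ell\ne0$ vanished on $\Lambda$, then $\ell\circ p$ would carry the invariant probability on $G/\Gamma$ to a translation invariant probability on $\mathbb R$. So $\Lambda$ contains independent vectors $u,u'$.

By discreteness, $\Gamma\cap c(\mathbb R)=c(\xi\mathbb Z)$ with $\xi\ge0$. By (1-1), $\omega(\Lambda,\Lambda)\subset\xi\mathbb Z$, whence $\xi>0$. The linear isomorphism $v\mapsto(\omega(u,v),\omega(u',v))$ sends $\Lambda$ into $\xi\mathbb Z^2$, so $\Lambda$ is discrete. Finally, $[\Gamma,\Gamma]=c(\operatorname{covol}(\Lambda)\mathbb Z)$ by (1-1). $\square$

Let $T$ be the odometer associated with $(\Gamma_j)$. Write $\Lambda_j$, $\xi_j$ for the data of $\Gamma_j$. Let $A_j$ be the covolume of $\Lambda_j$, and let $\Lambda_j^*:=\{s\mid\langle s,\Lambda_j\rangle\subset\mathbb Z\}$. We set
$$S:=\bigcup_j\Lambda_j^*,\qquad \Xi:=\bigcup_j\xi_j^{-1}\mathbb Z,\qquad A:=\lim_jA_j.$$
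Both unions are increasing. As in [DL], $T$ is called *non-degenerate* if $(\Lambda_j)$ does not stabilize. Since $A_{j+1}/A_j=[\Lambda_j:\Lambda_{j+1}]$, this means that $A=\infty$.

We regard the spaces $L^2(G/\Gamma_j)$ as subspaces of $L^2(X)$; their union is dense. For $s\in\Lambda_j^*$, put $f_s(g\Gamma_j):=e(-\langle s,p(g)\rangle)$. As a function on $X$, this does not depend on $j$, and
$$U_T(g)f_s=\pi_s(g)f_s.\tag{1-2}$$
The subspaces
$$\mathcal H_\gamma:=\{F\in L^2(X)\mid U_T(c(t))F=e(\gamma t)F\text{ for all }t\}$$
are invariant and mutually orthogonal.

**Lemma 1.2.** *We have $L^2(X)=\bigoplus_{\gamma\in\Xi}\mathcal H_\gamma$, and $(f_s)_{s\in S}$ is an orthonormal basis of $\mathcal H_0$. If $\gamma\in\xi_j^{-1}\mathbb Z$, then $\mathcal H_\gamma\cap L^2(G/\Gamma_j)$ contains a Borel function of modulus $1$.*

*Proof.* Let $P$ be a half-open fundamental parallelogram of $\Lambda_j$. The map $(v,t)\mapsto c(t)\sigma(v)\Gamma_j$ identifies $P\times[0,\xi_j)$, with normalized Lebesgue measure, with $G/\Gamma_j$. Hence the functions
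$$e(-\langle s,v\rangle-\gamma t),\qquad s\in\Lambda_j^*,\ \gamma\in\xi_j^{-1}\mathbb Z,\tag{1-3}$$
form an orthonormal basis of $L^2(G/\Gamma_j)$. The function (1-3) lies in $\mathcal H_\gamma$, and equals $f_s$ when $\gamma=0$. As $j$ varies, these functions span $L^2(X)$. Therefore each $\mathcal H_\gamma$ is spanned by those of them which it contains. $\square$

## 2. Spectral analysis of Heisenberg odometers

**Theorem 2.1** ([DL, Theorem 5.2]). *For every Heisenberg odometer $T$,*
$$U_T\cong\bigoplus_{s\in S}\pi_s\ \oplus\bigoplus_{0\ne\gamma\in\Xi}\ \bigoplus_1^{m(\gamma)}\pi_\gamma,\qquad\text{where } m(\gamma)=|\gamma|A.$$
*In particular:*

*(i) if $T$ is non-degenerate, then every $m(\gamma)$ is infinite;*

*(ii) if $\Lambda_j=\Lambda_l$ for all $j\ge l$, then $S=\Lambda_l^*$ and $m(\gamma)=|\gamma|\xi_jk_{\Gamma_j}$ for all $j\ge l$.*

*Proof.* By Lemma 1.2 and (1-2), the subspace $\mathcal H_0$ contributes the first sum. Fix $0\ne\gamma\in\Xi$. By the Stone–von Neumann theorem, the restriction of $U_T$ to $\mathcal H_\gamma$ is a sum of $m\le\infty$ copies of $\pi_\gamma$. We have to find $m$.

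Take a square $Q=[0,\varepsilon]^2$ so small that it maps injectively to $\mathbb R^2/\Lambda_1$, and hence to every $\mathbb R^2/\Lambda_j$. Consider the operators
$$B:=\int_QU_T(\sigma(v))\,dv\ \text{ in }\mathcal H_\gamma,\qquad B_0:=\int_Q\pi_\gamma(\sigma(v))\,dv\ \text{ in }L^2(\mathbb R).$$
The squared Hilbert–Schmidt norm, finite or not, can be computed in any orthonormal basis and is additive over direct sums. Thus
$$\|B\|_{HS}^2=m\,\|B_0\|_{HS}^2.\tag{2-1}$$

The operator $B_0$ has the kernel $K(u,u')=1_{[0,\varepsilon]}(u'-u)\int_0^\varepsilon e(\gamma yu)\,dy$. By Plancherel's theorem,
$$\|B_0\|_{HS}^2=\varepsilon\int_{\mathbb R}\Big|\int_0^\varepsilon e(\gamma yu)\,dy\Big|^2du=\frac{\varepsilon^2}{|\gamma|}.\tag{2-2}$$

Now take a Borel function $F\in\mathcal H_\gamma$ with $|F|=1$. Multiplication by $F$ maps $\mathcal H_0$ unitarily onto $\mathcal H_\gamma$, so $(f_sF)_{s\in S}$ is an orthonormal basis of $\mathcal H_\gamma$. By (1-2), for a.e. $x$,
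$$|B(f_sF)(x)|=\Big|\int_Qe(\langle s,v\rangle)\,F(T_{\sigma(v)}^{-1}x)\,dv\Big|.$$
For $s\in\Lambda_j^*$, these integrals are the Fourier coefficients of a function of modulus $1_Q$ on the torus $\mathbb R^2/\Lambda_j$. This torus has area $A_j$, so Parseval's identity gives
$$\sum_{s\in\Lambda_j^*}|B(f_sF)(x)|^2=A_j\varepsilon^2.$$
Integrating in $x$ and letting $j\to\infty$, we get $\|B\|_{HS}^2=A\varepsilon^2$. Comparison with (2-1) and (2-2) yields $m=|\gamma|A$.

In case (i), $A=\infty$. In case (ii), $A=A_j=\xi_jk_{\Gamma_j}$ for $j\ge l$ by Lemma 1.1. $\square$

**Corollary 2.2.** *Let $R$ be a $\mu$-preserving Borel action of $G$ on $X$ which coincides with $T$ on the center. Suppose that $U_R(g)f_s=\pi_s(g)f_s$ for all $g\in G$ and $s\in S$. Then $U_R\cong U_T$. In particular, $R$ is ergodic.*

*Proof.* The spaces $\mathcal H_\gamma$ are the same for $R$ and $T$. The proof above used only Lemma 1.2 and (1-2), so it applies to $R$. Ergodicity holds because the trivial character occurs once. $\square$

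## 3. On isospectrality of Heisenberg odometers

Objects attached to a second odometer $T'$ will be marked with a prime. Following [DL], we call $T$ and $T'$ *f-isomorphic* if, up to isomorphism, they can be defined by two sequences of lattices that are conjugate term by term.

**Theorem 3.1** ([DL, Theorem 5.7 and Corollary 5.8]). *The following are equivalent:*

*(i) $U_T\cong U_{T'}$;*

*(ii) $S=S'$ and $\Xi=\Xi'$;*

*(iii) $T$ and $T'$ are f-isomorphic.*

*Proof.* Conjugate lattices have the same $\Lambda$ and $\xi$. So (iii)$\Rightarrow$(i)$\Rightarrow$(ii) by Theorem 2.1.

Assume (ii). Since the groups forming the unions are finitely generated, for each $j$ and all large $i$ we have
$$\Lambda_i\subset\Lambda_j',\qquad\Lambda_i'\subset\Lambda_j,\qquad\xi_i\mathbb Z\subset\xi_j'\mathbb Z,\qquad\xi_i'\mathbb Z\subset\xi_j\mathbb Z.\tag{3-1}$$
Hence $L_j:=\Lambda_j\cap\Lambda_j'$ is a lattice in $\mathbb R^2$ and $C_j:=\xi_j\mathbb Z+\xi_j'\mathbb Z$ is a lattice in $\mathbb R$. Put
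$$\Theta_j:=c(C_j)\big(\Gamma_j\cap p^{-1}(L_j)\big),\qquad\Theta_j':=c(C_j)\big(\Gamma_j'\cap p^{-1}(L_j)\big).$$
Both groups project onto $L_j$ and meet the center in $c(C_j)$, so they are discrete. They decrease with $j$. By (3-1), $\Gamma_i\subset\Theta_j$ and $\Theta_i\subset\Gamma_j$ for large $i$. Thus $(\Theta_j)$ is a sequence of lattices defining $T$. Likewise $(\Theta_j')$ defines $T'$.

Lift a basis of $L_j$ to $g_1,g_2\in\Theta_j$ and to $c(t_1)g_1,c(t_2)g_2\in\Theta_j'$. Together with $c(C_j)$, these lifts generate the respective groups. Choose $g$ with $\omega(p(g),p(g_r))=t_r$ for $r=1,2$. Then $g\Theta_jg^{-1}=\Theta_j'$ by (1-1). $\square$

To distinguish actions with the same spectrum, we use the following property of odometers. For $h\in G$, define $h^*\in\mathbb R^2$ by $\langle h^*,v\rangle=\omega(p(h),v)$.

**Lemma 3.2.** *If $\gamma\in\xi_j^{-1}\mathbb Z$ and $h\in\Gamma_j$, then $\gamma h^*\in\Lambda_j^*$ and*
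$$F\circ T_h=f_{\gamma h^*}F\qquad\text{for all }F\in\mathcal H_\gamma\cap L^2(G/\Gamma_j).\tag{3-2}$$
*Consequently, for all $\gamma\in\Xi$ and $F\in\mathcal H_\gamma$,*
$$\lim_{j\to\infty}\ \sup_{h\in\Gamma_j}\|F\circ T_h-f_{\gamma h^*}F\|_2=0.\tag{3-3}$$

*Proof.* The first claim follows from Lemma 1.1. By (1-1), $hg\Gamma_j=c(\langle h^*,p(g)\rangle)g\Gamma_j$. This gives (3-2) for the basis functions (1-3), and hence in general. The spaces $\mathcal H_\gamma\cap L^2(G/\Gamma_j)$ increase and have dense union in $\mathcal H_\gamma$. Since both sides of (3-2) are isometric in $F$, (3-3) follows. $\square$

The lattices below come from [DL, Example 5.11], which is modeled on [LSU, Example 4.9]. Only the proof of non-isomorphism is different.

**Example 3.3.** Let $N_1:=1$, $N_{j+1}:=N_j(N_j+1)$, and
$$\Gamma_j:=\{c(N_jz)\,b(N_jy)\,a(N_jx)\mid x,y,z\in\mathbb Z\},$$
$$\Gamma_j':=\{c(N_jz+x)\,b(N_jy)\,a(N_jx)\mid x,y,z\in\mathbb Z\}.$$
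These are normal subgroups of finite index in $H_3(\mathbb Z)$. Both sequences decrease, because $N_{j+1}/N_j\equiv1\pmod{N_j}$. We have $\Lambda_j=\Lambda_j'=N_j\mathbb Z^2$ and $\xi_j=\xi_j'=N_j$, so $U_T\cong U_{T'}$. *However, $T$ and $T'$ are not isomorphic.*

Suppose they are, and identify them. Characters occur with multiplicity one, so $f'_{(0,1)}=\theta f_{(0,1)}$ for a constant $\theta$ of modulus 1. Fix $n$, put $\gamma:=1/N_n$, and take a unit vector $F\in\mathcal H_\gamma$. For $j\ge n$, let $q_j:=N_j/N_n$.

For each $l\in\mathbb Z$, the element $h:=a(lN_j)$ lies in $\Gamma_j$, while $c(l)h$ lies in $\Gamma_j'$. Moreover,
$$\gamma h^*=\gamma(c(l)h)^*=(0,lq_j),\qquad F\circ T_{c(l)h}=e(-l/N_n)\,F\circ T_h.$$
Applying (3-3) to both odometers, we obtain
$$\lim_{j\to\infty}\ \sup_{l\in\mathbb Z}\big|\theta^{lq_j}-e(-l/N_n)\big|=0.$$
A non-trivial subgroup of the circle contains a point at distance at least 1 from $1$. Hence $\theta^{q_j}=e(-1/N_n)$ for large $j$. The case $n=1$ shows that $\theta$ generates a finite group. But this group contains an element of order $N_n$ for every $n$, which is impossible.

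## 4. On spectral determinacy of Heisenberg odometers

As in [DL, Corollary 7.9], we twist $T$ by a central cocycle. Ours is an explicit lacunary sum of coboundaries, a device familiar from [Fu].

**Theorem 4.1.** *For every non-degenerate Heisenberg odometer $T$, there is an ergodic action $R$ of $G$ such that $U_R\cong U_T$ and $R$ is not isomorphic to any odometer.*

*Proof.* Since $A=\infty$, the group $S$ contains arbitrarily short non-zero vectors. Starting from $j_1=1$, we can therefore choose successively, for $k=1,2,\dots$:

- $s_k\in S\setminus\Lambda_{j_k}^*$ with $|s_k|\big(1+\sum_{i<k}|p(h_i)|\big)\le2^{-k}$;
- $h_k\in\Gamma_{j_k}$ such that $z_k:=e(-\langle s_k,p(h_k)\rangle)-1$ satisfies $|z_k|\ge1$;
- $j_{k+1}>j_k$ with $s_k\in\Lambda_{j_{k+1}}^*$.

The second choice is possible because $\pi_{s_k}$ is non-trivial on $\Gamma_{j_k}$. Define
$$\kappa(g,x):=\sum_{i\ge1}\operatorname{Re}\big(f_{s_i}(T_gx)-f_{s_i}(x)\big),\qquad R_gx:=T_{c(\kappa(g,x))g}\,x.$$
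The $i$-th term is bounded in modulus by $2\pi|s_i||p(g)|$, so $\kappa$ is continuous. Termwise, we see that
$$\kappa(gh,x)=\kappa(g,T_hx)+\kappa(h,x),\qquad\kappa(g,T_{c(t)}x)=\kappa(g,x),\qquad\kappa(c(t),x)=0.$$
Hence $R$ is an action that coincides with $T$ on the center.

If a real Borel function $\varphi$ is invariant under the center, then $x\mapsto T_{c(\varphi(x))}x$ preserves $\mu$. This is clear when $\varphi$ takes finitely many values, and follows in general by pointwise approximation and the continuity of $T$. Thus $R$ preserves $\mu$. Also $f_s\circ R_g=f_s\circ T_g$ for all $s\in S$. By Corollary 2.2, $R$ is ergodic and $U_R\cong U_T$.

Let $\gamma:=1/\xi_1$, take $F\in\mathcal H_\gamma\cap L^2(G/\Gamma_1)$ with $|F|=1$, and put
$$I_k:=\big|\langle F\circ R_{h_k},\,f_{\gamma h_k^*}F\rangle\big|.$$
By (3-2), $I_k=\big|\int_Xe(\gamma\kappa(h_k,x))\,d\mu(x)\big|$. In the series for $\kappa(h_k,\cdot)$, the terms with $i<k$ vanish, the $k$-th term is $\operatorname{Re}(z_kf_{s_k})$, and the remaining terms contribute at most $2\pi2^{-k}$. Since $f_{s_k}$ is uniformly distributed on the circle,
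$$\limsup_{k\to\infty}I_k\le\max_{1\le\rho\le2}\Big|\int_0^1e(\gamma\rho\cos2\pi t)\,dt\Big|<1.\tag{4-1}$$

Suppose now that $R$ is isomorphic to an odometer $T'$, and identify the two. Then $S'=S$, $\Xi'=\Xi$, and each $f_s'$ is a multiple of $f_s$ by a constant of modulus 1. By (3-1), for each $j$ and all large $k$ there is $t$ with $c(t)h_k\in\Gamma_j'$. Replacing $h_k$ by $c(t)h_k$, and $f_{\gamma h_k^*}$ by $f'_{\gamma h_k^*}$, does not change $I_k$. So (3-3), applied to $T'$, gives $I_k\to1$. This contradicts (4-1). $\square$

## 5. Concluding remarks

**Remark 5.1.** By [DL, Corollary 7.8], the degenerate odometers are spectrally determined. Hence the hypothesis of Theorem 4.1 cannot be weakened.

**Remark 5.2.** The proof of Theorem 3.1 avoids [DL, Lemma 1.5], which needs an additional hypothesis. Indeed, consider the lattices
$$\langle c(\tfrac12)a(2),\,b(1),\,c(1)\rangle\subset\langle a(1),\,b(1),\,c(\tfrac12)\rangle.$$
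That lemma would give an intermediate lattice that projects onto $\mathbb Z^2$ and meets the center in $c(\mathbb Z)$. Such a lattice contains $c(i/2)a(1)$ for some integer $i$. It therefore contains $a(2)$, and so $c(1/2)$, a contradiction.
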